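\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[A linear threshold for integral multiples]{A linear threshold for integral multiples of points on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\h}{\hat{h}}
\newcommand{\B}{\mathbf{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\begin{abstract}
Let $P$ be a rational point of infinite order on an elliptic curve given by a Weierstrass equation over $\ZZ$, and let $M$ be the least positive integer such that $MP$ has non-singular reduction at every prime. We show that $nP$ is integral for at most one $n>\max\{M,C\}$, where $C$ is absolute. This improves theorems of Ingram and Stange, and for general integral equations it is optimal up to a factor of $2$. We also show that all but one of the integral multiples of $P$ satisfy the Hall--Lang conjecture, with the best possible exponent, and that there are $O(M^{5/6})$ of them. For curves of small discriminant, we bound the height of the curve in terms of the exceptional multiplier.
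\end{abstract}

\maketitle

\section*{Introduction}

Let $E/\QQ$ be an elliptic curve, given by a Weierstrass equation with integer coefficients, and let $P\in E(\QQ)$ have infinite order. By Siegel's theorem, $nP$ is integral for only finitely many $n\geq 1$, and one would like to locate these $n$ using as little information about $E$ and $P$ as possible. Let $M=M(P)$ be the least positive integer such that $MP$ reduces to a non-singular point of the given equation modulo every prime. For a minimal equation, this is the least common multiple of the orders of $P$ in the component groups $E(\QQ_p)/E_0(\QQ_p)$.

Ingram \cite{ingram} proved that, on a minimal equation, at most one $n>CM^{16}$ gives an integral point $nP$, and that this $n$ is prime. Stange \cite{stange} obtained the same conclusion for $n>\max\{CR\log R,C'\}$, where
$$R=R(P)=h(E)/\h(P)$$
is the ratio of the height of the curve to the canonical height of the point. Since $R\ll M^2$ (see Lemma~\ref{lem:lower}), her theorem brings the threshold down to $O(M^2\log 2M)$. We show that the threshold may be taken to be $M$ itself, and that minimality is not needed.

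\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. For every elliptic curve $E$ given by a Weierstrass equation over $\ZZ$, and every non-torsion point $P\in E(\QQ)$, at most one integer
$$n>\max\{M(P),C\}$$
makes $nP$ integral. If this integer exceeds $\max\{M(P),C\}^2$, then it is prime.
\end{theorem}

In this generality $M(P)$ cannot be replaced by $cM(P)$ for any $c<\frac12$: there are non-minimal equations, with $M$ arbitrarily large, on which $MP$ and $\frac M2P$ are both integral.

Behind Theorem~\ref{th:main} is an estimate in which $M$ does not appear. With the usual invariants $b_2$, $c_4$, $c_6$, $\Delta$, $j$ of the equation \cite[III.1]{aec}, put
$$H(E)=\max\{|c_4|^{1/4},|c_6|^{1/6}\},\qquad h(E)=\log H(E),\qquad X_Q=x_Q+\frac{b_2}{12}.$$
Thus $X_Q=x_Q$ for a short Weierstrass equation. The Hall--Lang conjecture predicts that $|X_Q|$ is bounded by a fixed power of $H(E)$ when $Q$ is integral.

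\begin{theorem}\label{th:hall}
There is an absolute constant $C$ such that, for $E$ and $P$ as in Theorem~\ref{th:main}, all but at most one of the $n\geq1$ with $nP$ integral satisfy
$$\h(nP)\leq 2h(E)+C\qquad\text{and}\qquad |X_{nP}|\leq C\,H(E)^4.$$
\end{theorem}

The exponent $4$ is best possible, even for minimal equations, and the exception cannot be omitted. Stange \cite[\S1]{stange} raised the possibility of lowering her threshold to $R^{1/2}$, and noted that a statement of Hall--Lang type would follow. Theorem~\ref{th:hall} provides this strengthening.

\begin{corollary}
There is an absolute constant $C$ such that $nP$ is integral for at most one $n>CR^{1/2}$, and for no composite $n>C^2R$.
\end{corollary}

Most integers below these thresholds also fail to give integral points.

\begin{theorem}\label{th:count}
For $E$ and $P$ as in Theorem~\ref{th:main}, the number of $n\geq 1$ with $nP$ integral is at most $1+O(R^{5/12})$. In particular it is $O(M^{5/6})$.
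\end{theorem}

It remains to ask whether a large exceptional multiplier ever occurs. For a fixed $n$ and a fixed family of twists, the question leads to a Thue--Mahler equation (see \cite[\S4]{ingram}). When $j$ varies as well, it concerns integral points on a surface. We can treat this problem if the discriminant is smaller, by any fixed power, than the trivial bound $H(E)^{12}$.

\begin{theorem}\label{th:runge}
For each $\delta>0$ there is a constant $C(\delta)$ with the following property. If $E$ and $P$ are as in Theorem~\ref{th:main}, and $|\Delta|\leq H(E)^{12-\delta}$, then at most one $n>C(\delta)$ makes $nP$ integral. This $n$ is prime, and
$$h(E)\leq C(\delta)\,n^3.$$
\end{theorem}

The substance of Theorem~\ref{th:runge} is the last inequality; the rest also follows from Stange's theorem and known lower bounds for $\h(P)$. It shows that each $n>C(\delta)$ occurs on only finitely many such curves. The hypothesis holds, for example, for $y^2=x^3+a_2x^2+a_4x+a_6$ whenever $0<\delta<1$, $|a_4|\leq|a_2|^{2-\delta}$, $|a_6|\leq|a_2|^{3-\delta}$ and $|a_2|$ is large.

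For minimal equations one expects an absolute bound on $n$, with no exception. This would follow from Lang's height conjecture together with the Hall--Lang conjecture, and we do not prove it. The $abc$ conjecture would remove the dependence on $M$ for such equations \cite{hs,stange}. A proof of Vojta's conjecture has recently been announced (see \cite[\S1.4]{turcas}), but we make no use of it. All of our results are unconditional, and the constants are effectively computable.

From \cite{ingram} we take the plan of combining David's lower bound for linear forms in elliptic logarithms with a gap principle. We depart from it in two ways. In place of estimates for division polynomials, we use the positive definiteness of the bounded parts of the local heights; this positivity underlies the work of Hindry and Silverman \cite{hs,hs2}. Also, our gap principle does not require the multipliers to be prime, and it is this requirement that determines the thresholds in \cite{ingram,stange}.

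Throughout, $E$ and $P$ are as in Theorem~\ref{th:main}, and we write $H=H(E)$ and $h=h(E)$. Since $c_4^3-c_6^2=1728\Delta$, we have $h>\frac12$. Up to bounded factors, $h$ agrees with the heights used in \cite{ingram,stange}. The canonical height is normalized so that $\h(Q)$ is approximately half the Weil height of $x_Q$. We put $\log^+x=\log\max\{1,x\}$. Implied constants and the constants $C_i$ are absolute, except in Section~\ref{sec:runge}.

Section~\ref{sec:local} sets up the local heights, and Section~\ref{sec:linforms} shows that $n\ll h^5$ whenever $nP$ is integral. Theorems~\ref{th:main} and~\ref{th:hall} are proved in Section~\ref{sec:gap}, Theorem~\ref{th:count} in Section~\ref{sec:count}, and Theorem~\ref{th:runge} in Section~\ref{sec:runge}. The examples showing optimality are in Section~\ref{sec:examples}.

\section{Local heights of multiples}\label{sec:local}

An even real function $f$ on an abelian group is \emph{positive definite} if all of the matrices $(f(a_i-a_k))_{i,k}$ are positive semi-definite. In that case $|f|\leq f(0)$, and any $a$ with $f(a)=f(0)$ is a period of $f$. The Cauchy--Schwarz inequality gives, for every finite set $S$,
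\begin{equation}\label{eq:cs}
\Big(\sum_{a\in S}f(a)\Big)^2\leq f(0)\sum_{a,b\in S}f(a-b).
\end{equation}
The indicator function of a subgroup is positive definite, and so is the function
$$\B(t)=\{t\}^2-\{t\}+\frac16=\frac1{\pi^2}\sum_{k\geq1}\frac{\cos 2\pi kt}{k^2}$$
on $\RR/\ZZ$. Note that $-\frac1{12}\leq\B\leq\frac16$.

Let $\lambda_p$ and $\lambda_\infty$ be the N\'eron local heights, normalized as in \cite[Chapter~VI]{ataec}. They do not depend on the equation, and their sum is $\h$.

\begin{lemma}\label{lem:finite}
For each prime $p$ there is a positive definite function $g_p$ on $E(\QQ_p)$ such that
$$\lambda_p(Q)=\tfrac12\log^+|x_Q|_p+g_p(Q)\qquad(Q\neq\Ocal).$$
We have $g_p(\Ocal)=-\frac1{12}\log|\Delta|_p$ and $g_p\geq-\frac12g_p(\Ocal)$. Every point with non-singular reduction on the given equation is a period of $g_p$.
\end{lemma}

\begin{proof}
Over a finite extension of $\QQ_p$, the curve has a minimal equation, with coordinate $x'$, whose reduction is good or split multiplicative. Put $J=\log^+|j|_p$ and $\iota(Q)=\frac12\log^+|x'_Q|_p$, with $\iota(\Ocal)=\infty$. By \cite[Theorems~VI.4.1, VI.4.2]{ataec},
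$$\lambda_p(Q)=\tfrac12J\,\B(\alpha_p(Q))+\iota(Q),$$
where $\alpha_p$ is a homomorphism to $\RR/\ZZ$. We have $x=\mu^2x'+r$ with $\mu$ and $r$ integral \cite[Proposition~VII.1.3]{aec}, and comparing discriminants gives
$$c:=-\log|\mu|_p=\tfrac1{12}\left(-\log|\Delta|_p-J\right)\geq0.$$
Hence $\frac12\log^+|x_Q|_p=\max\{0,\iota(Q)-c\}$, and we may take
$$g_p(Q)=\tfrac12J\,\B(\alpha_p(Q))+\min\{\iota(Q),c\}.$$
The second term is the integral, over $0<t<c$, of the indicator functions of the sets $\{\iota>t\}$, which are subgroups of the formal group. So $g_p$ is positive definite. Its value at $\Ocal$ and the lower bound can be read from the formula. Finally, \cite[Theorem~VI.4.1]{ataec} applies to any integral equation, and says that $g_p(Q)=g_p(\Ocal)$ if $Q$ has non-singular reduction.
\end{proof}

Write the period lattice of $E$ as $\omega(\ZZ+\tau\ZZ)$, with $|\tau|\geq1$, $|\Re\tau|\leq\frac12$ and $\Im\tau>0$. Then $X_Q=\wp(z)$ for any elliptic logarithm $z$ of $Q$, and the non-zero elements of $\ZZ+\tau\ZZ$ have absolute value at least $1$. Put
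$$q=\exp(2\pi i\tau),\qquad \ell=-\log|q|\geq\pi\sqrt3.$$
For $Q\in E(\CC)$, let $\alpha(Q)=\Im(z/\omega)/\Im\tau\in\RR/\ZZ$, and let $\|Q\|$ be the least value of $|z/\omega|$ as $z$ runs over the elliptic logarithms of $Q$. We measure the proximity of $Q\neq\Ocal$ to the origin by
$$\rho(Q)=\log^+\left(1/\|Q\|\right).$$

We recall the standard expansions \cite[Chapters~I, V]{ataec}. If $u=\exp(2\pi iz/\omega)$ and $\Omega=2\pi i/\omega$, then
\begin{equation}\label{eq:tate}
12X_Q=\Omega^2\xi(u,q),\qquad c_4=\Omega^4E_4(q),\qquad c_6=-\Omega^6E_6(q),
\end{equation}
where $E_4,E_6\in1+q\ZZ[[q]]$ are the Eisenstein series and
$$\xi(u,q)=1+12\sum_{k\in\ZZ}\frac{q^ku}{(1-q^ku)^2}-24\sum_{k\geq1}\frac{q^k}{(1-q^k)^2}.$$
Also $\Delta=\Omega^{12}q\prod_{k\geq1}(1-q^k)^{24}$. On the fundamental domain, $\max\{|E_4|,|E_6|\}$ is bounded above and away from zero. Therefore
\begin{equation}\label{eq:h}
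h=\log|\Omega|+O(1)=\tfrac1{12}\left(\log|\Delta|+\ell\right)+O(1).
\end{equation}
In particular, $1\leq\ell\ll h$.

\begin{lemma}\label{lem:arch}
For $Q\neq\Ocal$ we have
$$\lambda_\infty(Q)=\tfrac12\ell\,\B(\alpha(Q))+\rho(Q)+O(1),\qquad |X_Q|\ll H^2\exp(2\rho(Q)).$$
\end{lemma}

\begin{proof}
Replacing $Q$ by $-Q$ if necessary, choose $v=z/\omega$ with $|\Re v|\leq\frac12$ and $0\leq\Im v\leq\frac12\Im\tau$. By \cite[Theorem~VI.3.4]{ataec},
$$\lambda_\infty(Q)=\tfrac12\ell\,\B(\alpha(Q))-\log|1-u|-\sum_{k\geq1}\log\left|(1-q^ku)(1-q^ku^{-1})\right|.$$
The sum is bounded, because $|q^ku^{\pm1}|\leq|q|^{k-1/2}$. For the same reason, $\xi(u,q)=12u/(1-u)^2+O(1)$. Both claims now follow from the estimate $|1-u|\asymp\min\{1,|v|\}\asymp\min\{1,\|Q\|\}$.
\end{proof}

For $k\in\ZZ$, set
$$G(k)=\sum_pg_p(kP),\qquad F(k)=G(k)+\tfrac12\ell\,\B(k\alpha(P)).$$
Both functions are positive definite, and $G$ has period $M$. Hence, by Lemma~\ref{lem:finite} and \eqref{eq:h},
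\begin{gather}
F(0)=h+O(1),\qquad -\tfrac12F(0)\leq F(k)\leq F(0),\label{eq:range}\\
|F(k+M)-F(k)|\leq\ell/8.\label{eq:period}
\end{gather}
If $D_k^2$ is the denominator of $x_{kP}$, with $D_k\geq1$, then summing the local heights gives
\begin{equation}\label{eq:basic}
k^2\h(P)=\log D_k+F(k)+\rho(kP)+O(1)\qquad(k\geq1).
\end{equation}
The terms $\log D_k$ and $\rho(kP)$ are non-negative, and the first vanishes exactly when $kP$ is integral. Since the points reducing to $\Ocal$ modulo a prime form a group, if $nP$ is integral then so is $kP$ for every $k\mid n$.

The following lower bound is of a known type; compare \cite{david2,hs}. We prove it by the box principle argument of Hindry and Silverman \cite{hs2}.

\begin{lemma}\label{lem:lower}
We have
$$\h(P)\gg\ell^3/h^2\qquad\text{and}\qquad M^2\h(P)\geq h-O(\ell).$$
Consequently $R\ll h^3$ and $R\ll M^2$.
\end{lemma}

\begin{proof}
There is an absolute $\eta>0$ such that $\lambda_\infty(Q)\geq\ell/24$ whenever $Q\neq\Ocal$ has an elliptic logarithm $\omega(a+b\tau)$ with $a,b\in[-\eta,\eta]$. Indeed, for $\eta\leq\frac1{24}$, Lemma~\ref{lem:arch} gives $\lambda_\infty(Q)\geq\ell/16+\rho(Q)-C_1$. This suffices if $\ell\geq48C_1$. Otherwise $|\tau|$ is bounded, and $\rho(Q)\geq C_1$ once $\eta$ is small enough.

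Let $m=2+\lfloor48G(0)/\ell\rfloor\ll h/\ell$. By the box principle there are integers $0\leq k_1<\dots<k_m\ll m$ such that all of the points $(k_a-k_b)P$, $a\neq b$, are of the above kind. Since $G$ is positive definite,
\begin{align*}
\sum_{a\neq b}(k_a-k_b)^2\h(P)&\geq\sum_{a\neq b}\Big(G(k_a-k_b)+\frac\ell{24}\Big)\\
&\geq m(m-1)\frac\ell{24}-mG(0)\geq m(m-1)\frac{\ell}{48}.
\end{align*}
Thus $\h(P)\gg\ell/m^2\gg\ell^3/h^2$, and so $R\ll h^3$.

The second inequality follows from \eqref{eq:basic} with $k=M$, together with \eqref{eq:range} and \eqref{eq:period}. It shows that either $M^2\h(P)\geq h/2$ or $\ell\gg h$. In the latter case $\h(P)\gg h$, so in both cases $R\ll M^2$.
\end{proof}

\section{Linear forms in elliptic logarithms}\label{sec:linforms}

We need a bound on the multipliers which is polynomial in $h$ and independent of $M$. The argument follows \cite[\S2]{ingram}. Its main input is the following weakened form of David's theorem \cite[Th\'eor\`eme~2.1]{david}, for three logarithms over $\QQ$.

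\begin{lemma}[David]\label{lem:david}
Let $z$ be an elliptic logarithm of $P$, and let $L=m_0z+m_1\omega+m_2\omega\tau$ be non-zero, where $m_0,m_1,m_2\in\ZZ$. If
$$V\geq\max\left\{1,\ h,\ \h(P),\ \max_i\log^+|m_i|,\ \frac{|z/\omega|^2}{\Im\tau},\ \frac{|\tau|^2}{\Im\tau}\right\},$$
then $\log|L|\geq-C_2V^8$.
\end{lemma}

\begin{proposition}\label{prop:poly}
If $nP$ is integral, then $n\ll h^5$.
\end{proposition}

\begin{proof}
We may assume that $n\geq2$. We first show that
\begin{equation}\label{eq:Pbound}
\h(P)\leq h+\log n+O(1).
\end{equation}
If $\|P\|\geq1/(2n)$, this follows from \eqref{eq:basic} with $k=1$, since $P$ is integral. Otherwise $\|nP\|=n\|P\|$, and so $\rho(nP)\leq\rho(P)$. Subtracting the case $k=1$ of \eqref{eq:basic} from the case $k=n$ then gives
$$(n^2-1)\h(P)\leq F(n)-F(1)+O(1)\leq\tfrac32h+O(1),$$
which again implies \eqref{eq:Pbound}.

Choose $z=\omega(a+b\tau)$ with $a,b\in[-\frac12,\frac12]$. Then $\|nP\|=|L/\omega|$ for some $L=nz+m_1\omega+m_2\omega\tau$ with $m_1,m_2\ll n$, and $L\neq0$ because $P$ has infinite order. By \eqref{eq:Pbound} and the bound $|\tau|\ll h$, Lemma~\ref{lem:david} applies with $V\ll h+\log n$. As $|\omega|\ll1$, we get $\rho(nP)\ll(h+\log n)^8$. Now Lemma~\ref{lem:lower} and \eqref{eq:basic} give
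$$n^2h^{-2}\ll n^2\h(P)\ll(h+\log n)^8.$$
If $\log n\leq h$, this is the claim. If not, then $n\ll(\log n)^5$, and $n$ is bounded.
\end{proof}

\section{The exceptional multiplier}\label{sec:gap}

Fix $N=C_3h^5$, with $C_3$ so large that $N\geq2$ and that $n\leq N$ whenever $nP$ is integral. We say that an integer $k$ is \emph{close} if
$$1\leq k\leq N\qquad\text{and}\qquad\|kP\|<\frac1{2N}.$$
Let $d$ be the least close integer, and put $d=0$ if there is none. In all of our theorems, $d$ is the only possible exception.

\begin{lemma}\label{lem:gap}
If $k$ is close, then $d\mid k$ and $\rho(kP)\leq\rho(dP)$.
\end{lemma}

\begin{proof}
Let $\omega v$ be an elliptic logarithm of $P$. Write $dv=\gamma+\epsilon$ and $kv=\gamma'+\epsilon'$, where $\gamma,\gamma'\in\ZZ+\tau\ZZ$, $|\epsilon|=\|dP\|$ and $|\epsilon'|=\|kP\|$. The lattice point $k\gamma-d\gamma'=d\epsilon'-k\epsilon$ has absolute value less than $1$, and so it vanishes. Thus $\epsilon'=k\epsilon/d$, which gives $\|kP\|\geq\|dP\|$.

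Now write $g=\gcd(d,k)=ad+bk$. Then $gv=a\gamma+b\gamma'+g\epsilon/d$, so $g$ is close. By minimality, $g=d$.
\end{proof}

\begin{proposition}\label{prop:key}
If $nP$ is integral and $n\neq d$, then
\begin{gather}
\tfrac34n^2\h(P)\leq F(n)+\tfrac12h+O(1),\label{eq:key}\\
n^2\h(P)\leq2h+O(1),\qquad\rho(nP)\leq h+O(1).\label{eq:key2}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:range}, the first inequality in \eqref{eq:key2} follows from \eqref{eq:key}.

If $n$ is not close, then $\rho(nP)\leq\log2N\leq\frac12h+O(1)$, and \eqref{eq:key} follows from \eqref{eq:basic}.

If $n$ is close, then $d\leq n/2$ and $\rho(nP)\leq\rho(dP)$, by Lemma~\ref{lem:gap}. Subtracting the case $k=d$ of \eqref{eq:basic} from the case $k=n$, we find that
$$\tfrac34n^2\h(P)\leq(n^2-d^2)\h(P)\leq F(n)-F(d)+O(1).$$
This proves \eqref{eq:key}, since $-F(d)\leq\frac12h+O(1)$. It follows that $d^2\h(P)\leq\frac14n^2\h(P)\leq\frac12h+O(1)$, and so
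\[\rho(nP)\leq\rho(dP)\leq d^2\h(P)-F(d)+O(1)\leq h+O(1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hall} and its corollary]
The theorem follows from \eqref{eq:key2} and Lemma~\ref{lem:arch}. In particular, if $nP$ is integral and $n\neq d$, then $n^2\h(P)\ll h$, that is, $n\leq CR^{1/2}$. If $nP$ is integral and $n$ is composite, then $n$ has a proper divisor $k\geq\sqrt n$, and $kP$ is integral. At least one of $k$ and $n$ differs from $d$, so $k\leq CR^{1/2}$ and $n\leq C^2R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $nP$ is integral, that $n\neq d$, and that $n>M$. We must bound $n$ absolutely. By \eqref{eq:key2} and Lemma~\ref{lem:lower}, $n^2\ell^3/h^2\ll h$. So
$$1\leq\ell\ll\epsilon h,\qquad\text{where }\epsilon=n^{-2/3},$$
and every error term $O(1)$ or $O(\ell)$ is $O(\epsilon h)$. The same two results now give
\begin{equation}\label{eq:squeeze}
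(1-O(\epsilon))h\leq M^2\h(P)\leq n^2\h(P)\leq(2+O(\epsilon))h.
\end{equation}
If $n$ exceeds a suitable absolute constant, it follows that $n\leq\frac32M$, and hence that $1\leq n-M\leq n/3$. By \eqref{eq:period}, and \eqref{eq:basic} with $k=n-M$,
$$F(n)\leq F(n-M)+\ell/8\leq\tfrac19n^2\h(P)+O(\epsilon h).$$
Inserting this into \eqref{eq:key} yields
$$\tfrac{23}{36}\,n^2\h(P)\leq\left(\tfrac12+O(\epsilon)\right)h.$$
In view of \eqref{eq:squeeze}, we have $\frac{23}{36}\leq\frac12+O(n^{-2/3})$, which bounds $n$.

Thus $d$ is the only possible multiplier above $\max\{M,C\}$. If $dP$ is integral and $d$ is composite, then the largest proper divisor of $d$ is a multiplier other than $d$, and is at least $\sqrt d$. Hence $d\leq\max\{M,C\}^2$.
\end{proof}

\section{The remaining multipliers are sparse}\label{sec:count}

When $nP$ is integral, \eqref{eq:basic} forces a positive definite function to be large at $n$. If this happened for many $n$ in a short interval, then the function would be large at some of their differences, which \eqref{eq:basic} forbids.

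\begin{proof}[Proof of Theorem~\ref{th:count}]
Let $\mathcal N$ be the set of $n\geq1$ such that $n\neq d$ and $nP$ is integral. If $d=0$, put $F^*=F$. Otherwise, put
$$\sigma=\min\{h,\rho(dP)-\log N\}>0,\qquad F^*=F+\sigma\mathbf 1_{d\ZZ}.$$
Then $F^*$ is positive definite, and $A=F^*(0)$ satisfies $A\asymp h$. If $1\leq k\leq N$ and $d\mid k$, then $\|kP\|\leq N\|dP\|$, so $\rho(kP)\geq\sigma$. Hence \eqref{eq:basic} gives
\begin{equation}\label{eq:up}
F^*(k)\leq k^2\h(P)+C_4\qquad(1\leq k\leq N).
\end{equation}
Let $n\in\mathcal N$. If $n$ is not close, then $\rho(nP)\leq\log2N$. If $n$ is close, then $d\mid n$ and $\rho(nP)\leq\sigma+\log N+O(1)$, by Lemma~\ref{lem:gap} and \eqref{eq:key2}. Since $\log 2N\ll h^{1/2}$, in both cases
\begin{equation}\label{eq:down}
F^*(n)\geq n^2\h(P)-O(h^{1/2}).
\end{equation}

Let $Y\geq Y_0=C_5R^{5/12}$, and put $\Theta=\frac12Y^2\h(P)$. As $R\ll h^3$,
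$$\Theta\geq\tfrac12C_5^2hR^{-1/6}\gg C_5^2h^{1/2}.$$
We fix $C_5$ so large that $AC_4\leq\Theta^2/4$, and that \eqref{eq:down} gives $F^*(n)\geq\Theta$ for all $n\in\mathcal N$ with $n\geq Y$. Define $K>0$ by $AK^2\h(P)=\Theta^2/4$, so that $K\asymp Y^2R^{-1/2}$.

Suppose that a subinterval of $[Y,2Y)$ of length at most $K$ contains $m$ elements of $\mathcal N$. By \eqref{eq:cs} and \eqref{eq:up},
$$m^2\Theta^2\leq A\left(mA+m^2\big(K^2\h(P)+C_4\big)\right)\leq mA^2+\tfrac12m^2\Theta^2.$$
Hence $m\leq2A^2/\Theta^2\ll R^2Y^{-4}$.

If $[Y,2Y)$ meets $\mathcal N$ at all, then $Y\ll R^{1/2}$ by \eqref{eq:key2}, and so $[Y,2Y)$ is covered by at most $1+Y/K\ll R^{1/2}/Y$ such subintervals. It therefore contains $O(R^{5/2}Y^{-5})$ elements of $\mathcal N$. Summing over $Y=2^kY_0$, we obtain
$$\#\mathcal N\ll Y_0+R^{5/2}Y_0^{-5}\ll R^{5/12}.$$
The second assertion follows, as $R\ll M^2$.
\end{proof}

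\section{Curves of small discriminant}\label{sec:runge}

In this section we assume that $|\Delta|\leq H^{12-\delta}$, and constants may depend on $\delta$. The exceptional multiplier $n$ places $P$ extremely near a real point of order $n$. That point typically has degree about $n^2$, but its $q$-expansion has degree at most $n$ over $\QQ((q))$. We exploit the difference by a form of Runge's method; for Runge's method on the modular curves themselves, see Bilu and Parent \cite{bp}.

We begin with a zero estimate, in which $q$ is an indeterminate. Let $n$ be an odd prime, and consider the following two cases:
\begin{enumerate}
\item[(A)] $q=t$ and $u=\zeta$, a primitive $n$th root of unity;
\item[(B)] $q=t^n$ and $u=t^m$, where $1\leq m<n/2$.
\end{enumerate}
In each case $\xi=\xi(u,q)$ is a power series in $t$. Let $\ord$ be the valuation on the algebraic closure of $\QQ((q))$ with $\ord q=1$. By a \emph{form of weight $w$} we mean a polynomial $\Phi\in\QQ[Y_1,Y_2,Y_3]$ which is homogeneous of weight $w$ when $Y_k$ has weight $k$. We write $\Phi^*=\Phi(\xi,E_4,-E_6)$.

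The proof below uses Manin's map to limit the contact between a point and a torsion point over a function field. Bounds of this kind appear in \cite{cdmz,uu}.

\begin{lemma}\label{lem:zero}
Let $\kappa\geq1$ and $n\geq2\kappa+1$. If $\Phi$ is a non-zero form of weight $w\leq\kappa n$, then $\ord\Phi^*\ll_\kappa n$.
\end{lemma}

\begin{proof}
Put $s=E_4^3/E_6^2=1+1728q+\cdots$ and $\xi_0=\xi E_4/E_6$. Then $\QQ((q))$ is the completion of $\QQ(s)$ at $s=1$. By \eqref{eq:tate}, $\xi_0/12$ is the abscissa of a point of order $n$ on the curve
$$\mathcal E:\ y^2=4x^3-\frac s{12}x+\frac s{216},$$
whose $j$-invariant is $1728s/(s-1)$. Since $\operatorname{SL}_2(\ZZ/n\ZZ)$ acts transitively on the points of order $n$, the degree of $\xi_0$ over $\QQ(s)$ is $(n^2-1)/2$. This exceeds $w$.

The polynomial $\varphi(Y,s)=\Phi(Y,s,-s)$ is non-zero, has total degree at most $w$, and satisfies $\varphi(\xi_0,s)=(E_4/E_6)^w\Phi^*$. Therefore
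\begin{equation}\label{eq:roots}
\ord\Phi^*\leq w+\sum_\theta\ord(\theta-\xi_0),
\end{equation}
where $\theta$ runs over the roots of $\varphi$ in $Y$, with multiplicity. None of these roots equals $\xi_0$, since their degrees are at most $w$.

Call a root $\theta$ \emph{near} if $\ord(\theta-\xi_0)>1$. The leading term of $\xi_0-1$ is $12\zeta/(1-\zeta)^2$ in case (A), and $12t^m$ in case (B). So $\xi_0$ has at least $(n-1)/2$ conjugates over $\QQ((q))$ whose differences all have order less than $\frac12$. By Galois symmetry, there are at most $2w/(n-1)\leq3\kappa$ near roots, and each has at least $(n-1)/2$ conjugates over $\QQ((q))$. The other roots contribute at most $w$ to \eqref{eq:roots}. It remains to show that $\nu=\ord(\theta-\xi_0)\ll_\kappa n$ for each near root $\theta$.

We claim that $\theta/12$ is not the abscissa of a torsion point of $\mathcal E$. If it were, then $\theta=\xi(\zeta'q^r,q)E_4/E_6$ for a root of unity $\zeta'$ and a rational $r\in[0,\frac12]$. The leading term of $\theta-1$ would be $12\zeta'/(1-\zeta')^2$ if $r=0$, would be $12\zeta'q^r$ if $0<r<\frac12$, and would have order at least $\frac12$ if $r=\frac12$. As $\theta$ is near, this forces $\zeta'q^r=u^{\pm1}$ and so $\theta=\xi_0$, a contradiction.

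Applying the Picard--Fuchs operator of $\mathcal E$ to $\int_\Ocal^Qdx/y$ defines Manin's homomorphism $\mathcal E(\overline{\QQ(s)})\to\overline{\QQ(s)}$. Its kernel is the torsion subgroup, since $\mathcal E$ is not isotrivial \cite{manin,chai}. At a point $(x,y)$ with $y\neq0$, its value is $y^{-3}$ times a fixed polynomial over $\QQ(s)$ in $x,x',x''$, where the prime denotes $d/ds$. Hence there is a polynomial $\Pi$ over $\QQ$, independent of $n$ and $\Phi$, such that
$$\Pi(s,\xi_0,\xi_0',\xi_0'')=0,\qquad \psi:=\Pi(s,\theta,\theta',\theta'')\neq0.$$
Differentiation lowers $\ord$ by at most $1$, and $\ord\xi_0\geq0$. So $\ord\psi\geq\nu-O(1)$, and the same holds with $\theta$ replaced by any of its conjugates over $\QQ((q))$. The divisor of zeros of $\psi$ in the function field $\QQ(s,\theta)$ thus has degree at least $\frac{n-1}2(\nu-O(1))$.

On the other hand, $\theta$ is a root of an irreducible factor of $\varphi$, so the polar divisors of $s$ and $\theta$ have degree at most $w$. Implicit differentiation of this factor expresses $\psi$ as a quotient of polynomials in $s$ and $\theta$ of degree $O(w)$. So $\psi$ has degree $O(w^2)$, and $\nu\ll1+w^2/n\ll_\kappa n$.
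\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:runge}]
By \eqref{eq:h} we have $\ell\geq\delta h-O(1)$, and so $\ell\asymp h$. Lemma~\ref{lem:lower} gives $\h(P)\gg h$, that is, $R\ll1$. Let $nP$ be integral, with $n$ large in terms of $\delta$. By Proposition~\ref{prop:key} and the corollary to Theorem~\ref{th:hall}, $n=d$ and $n$ is an odd prime. By \eqref{eq:basic},
\begin{equation}\label{eq:veryclose}
\rho(nP)\gg n^2h.
\end{equation}
We assume that $h\geq C_6n^3$, where $C_6\geq1$ is large in terms of $\delta$, and derive a contradiction. The implied constants below do not depend on $C_6$.

\emph{The nearby torsion point.} There is a point $T\in E(\CC)$ with $nT=\Ocal$ and $\|P-T\|\leq\|nP\|/n$. It is not $\Ocal$, since $1$ is not close. The period lattice is stable under complex conjugation, and $\pm\omega$ are its only shortest vectors, as $\ell$ is large. Hence $\bar\omega=\pm\omega$ and $2\Re\tau\in\ZZ$. It follows that $q$ is real, and that conjugation acts on $E(\CC)=\CC^*/q^\ZZ$ by $u\mapsto\bar u$ or by $u\mapsto\bar u^{-1}$. Since $P$ is real, $\|T-\bar T\|\leq2\|P-T\|<1/n$, and so $T=\bar T$.

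Represent $T$ by $u=\zeta(q^{1/n})^m$, where $\zeta^n=1$ and $q^{1/n}$ is the real root. If conjugation acts by $u\mapsto\bar u$, then $\zeta=1$. If it acts by $u\mapsto\bar u^{-1}$, then $n\mid m$. As $X_{-T}=X_T$, we conclude that
$$12X_T=\Omega^2\xi(t_0),$$
where $\xi(t)$ is one of the series in (A) or (B), and $t_0$ is $q$ or $q^{1/n}$ accordingly. Put $(e,f)=(1,n-1)$ in case (A), and $(e,f)=(n,1)$ in case (B). Then $ef\leq n$, the coefficients of $\xi$ lie in a field of degree $f$, and $\log|t_0|=-\ell/e$.

\emph{The auxiliary form.} Fix an integer $\kappa=\kappa(\delta)$ with $\kappa\ell\geq3h$, and put $w=24\kappa n$. The series $n\xi$, $E_4$ and $E_6$ have algebraic integer coefficients. They and their conjugates are $O(n^3)$ on the disc $|t|\leq\frac12$. So if $\Psi$ is a monomial of weight $w$, the coefficient of $t^k$ in $n^w\Psi^*$ is an algebraic integer whose conjugates are at most $2^k\exp(O(n^2))$ in absolute value, by Cauchy's inequality.

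There are at least $w^2/12$ such monomials. The condition $\ord\Phi^*\geq\kappa w$ amounts to at most $ef\kappa w\leq w^2/24$ linear equations over $\ZZ$, with coefficients bounded by $\exp(O(n^2))$; in case (A) we expand in the basis $\zeta,\dots,\zeta^{n-1}$. Siegel's lemma provides a non-zero solution $\Phi$ of weight $w$, with integer coefficients bounded by $\exp(O(n^2))$. By Lemma~\ref{lem:zero}, applied with $24\kappa$ in place of $\kappa$,
$$\Phi^*=\sum_{k\geq r}\beta_kt^k,\qquad\beta_r\neq0,\qquad\kappa w\leq r/e\ll n.$$

The conjugates of $\beta_k$ are at most $2^k\exp(O(n^2))$, and $r\ll n^2$. Since $n^w\beta_r$ is a non-zero algebraic integer, taking its norm gives
$$\exp(-O(fn^2))\leq|\beta_r|\leq\exp(O(n^2)).$$
At $t=t_0$, the terms with $k>r$ contribute at most $|t_0|^r\exp(-\ell/e+O(n^2))$. But $\ell/e\geq f\ell/n\gg C_6fn^2$. For large $C_6$ the leading term therefore dominates, and
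\begin{equation}\label{eq:value}
-O(nh)\leq\log|\Phi^*(t_0)|\leq-3wh+O(n^2).
\end{equation}

\emph{Evaluation at $P$.} Since $P$ is integral, the number
$$I=\Phi(12X_P,c_4,c_6)$$
is an integer. For the lattice $\ZZ+\tau\ZZ$, the derivative of the Weierstrass function is $O(n^3)$ at distance at least $1/(2n)$ from the lattice, as one sees from \eqref{eq:tate}. Since $\|T\|\geq1/n$, it follows that $|12\Omega^{-2}X_P-\xi(t_0)|\ll n^3\|P-T\|$. By homogeneity,
$$\left|\Omega^{-2w}I-\Phi^*(t_0)\right|\leq\exp\left(-\rho(nP)+O(n^2)\right).$$
For $n$ large in terms of $\delta$, \eqref{eq:veryclose} and \eqref{eq:value} show that the right side is less than $\frac12|\Phi^*(t_0)|$. Hence $I\neq0$. But \eqref{eq:h} and \eqref{eq:value} then give
$$\log|I|\leq2wh-3wh+O(n^2)<0,$$
which is impossible for a non-zero integer.
\end{proof}

\section{Examples}\label{sec:examples}

We end by justifying the claims of optimality made in the introduction.

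\begin{proposition}
For every sufficiently large even $m$ there are an equation over $\ZZ$ and a non-torsion point $P$ on it such that $M(P)=m$, and both $mP$ and $\frac m2P$ are integral.
\end{proposition}

\begin{proof}
The point $P_0=(0,0)$ has infinite order on $y^2+y=x^3-x$. This equation has discriminant $37$, so all of its rational points have non-singular reduction everywhere. Let $D_k^2$ be the denominator of $x_{kP_0}$. Put $a=D_m$, and consider the point $P=(0,0)$ on
$$y^2+a^3y=x^3-a^4x.$$
Since $x_{kP}=a^2x_{kP_0}$, the point $kP$ is integral for every $k\mid m$. Its reduction is non-singular at all $p\nmid a$, for every $k$. Modulo a prime $p\mid a$ the equation becomes $y^2=x^3$, and $kP$ has non-singular reduction exactly when $\ord_pD_k\geq\ord_pa$. Hence $M(P)$ is the least $k$ with $D_m\mid D_k$. By Silverman's theorem \cite{wief}, $D_m$ has a prime factor dividing no earlier term once $m$ is large, and then $M(P)=m$.
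\end{proof}

\begin{proposition}
There are minimal equations of arbitrarily large height, with non-torsion points $P$, such that $P$ and $2P$ are integral and $|X_P|\asymp|X_{2P}|\asymp H^4$.
\end{proposition}

\begin{proof}
For large $a\equiv2\pmod4$, take
$$E:y^2=(x-1)(x^2-a^2),\qquad P=(a^2,a^3-a).$$
One computes $x_{2P}=a^2/4+1$, and
$$c_4=16(3a^2+1),\qquad c_6=64(1-9a^2),\qquad\Delta=64a^2(a^2-1)^2.$$
No odd prime divides both $c_4$ and $\Delta$, and $\ord_2\Delta=8$, so the equation is minimal. As $H^4\asymp a^2$, the two abscissas have the stated size. If $P$ were torsion, its order would be at most $12$ by Mazur's theorem \cite{mazur}. Then $\|P\|\geq\frac1{12}$, and Lemma~\ref{lem:arch} would give $|X_P|\ll H^2$, which is false for large $a$.
\end{proof}

Finally, the exception in Theorem~\ref{th:hall} is needed even among the multipliers $n\geq2$. On $y^2=x^3+2ax+1$, the point $P=(0,1)$ has $x_{2P}=a^2\asymp H^8$, and it has infinite order for large $a$ by the argument just given.

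\end{document}
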